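\documentclass[prd,preprint,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Optimal Bounds on Two-Photon Corrections in the $p\bar p\to e^+e^-$ Process:
Hard Rescattering with Arbitrary Distribution Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how large the hard two-photon correction to $p\bar p\to e^+e^-$ can be when no model
is assumed for the nucleon distribution amplitude (DA). At leading twist and leading order we prove
that it is bounded, at every angle, by the color-singlet widths of the decays
$\chi_{1,2}\to p\bar p$. The bound is optimal. At $90^\circ$ the same widths obey exact sum rules
with the proton and neutron amplitudes. We show that no finite set of DA moments limits the
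correction, and we prove a 1\% bound for all nonnegative DAs below three times the asymptotic one.
The amplitudes are given in closed form at every order of the conformal expansion. Their
normalization is half of that used previously, and the current lattice DA leads to a correction of
about 0.1\% or less.
\end{abstract}

\maketitle

\section{Introduction}

The electromagnetic form factors (FFs) of the nucleon are extracted from data under the assumption
that one photon is exchanged. In the space-like region, two-photon ($2\gamma$) exchange is the
leading explanation of the disagreement between Rosenbluth and polarization
measurements~\cite{Guichon,Blunden}. At large momentum transfer it has a perturbative contribution
in which the photons couple to different quarks and one gluon is exchanged. This hard rescattering
term is of order $\alpha/\alpha_s$ relative to the Born amplitude. It was computed by Borisyuk and
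Kobushkin~\cite{BK} and by Kivel and Vanderhaeghen~\cite{KV}, and was later supplemented by the
soft spectator contribution~\cite{KVscet}.

In the time-like region, $2\gamma$ exchange makes the angular distribution
asymmetric~\cite{Gakh}. The effect has been estimated with a nucleon intermediate
state~\cite{Chen} and with charmonium resonances in the $s$ channel~\cite{Zhou}. No signal was
found in BABAR data~\cite{ETG}, while an asymmetry at $\sqrt s=2.125$~GeV has been reported from
BESIII~\cite{BES}. For $q^2=5$--$30$~GeV$^2$, Guttmann, Kivel and Vanderhaeghen~\cite{GKV}
continued the hard rescattering amplitude to $p\bar p\to e^+e^-$ and found a correction below 1\%.
They used two models of the nucleon distribution amplitude (DA), both truncated after the first
conformal moments. These moments have since been determined more precisely on the
lattice~\cite{RQCD}, and the Born FF is known at next-to-leading order~\cite{NLO}. We know of no
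result that controls the $2\gamma$ correction when the rest of the DA is left free.

In this work we obtain such a result. The tree diagrams for $2\gamma$ exchange, taken with a heavy
fermion near threshold, also describe the color-singlet decays $\chi_{1,2}\to p\bar p$ of $P$-wave
quarkonium. These decays have long been calculated for model DAs~\cite{chi,SB}. We show that both
processes are governed by two positive spectral densities. The decays measure their total weights,
and the angular distribution of the leptons is given by Fourier transforms of signed densities
which they dominate. This leads to the optimal bound~(\ref{eq:main}), our main result.

The observables are introduced in Section~\ref{sec:obs}. In Section~\ref{sec:calc} we calculate
the amplitudes for any DA and any fermion mass. The relation to quarkonium decays, the bounds and
their optimality are derived in Section~\ref{sec:bound}. Section~\ref{sec:res} gives the numerical
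consequences and Section~\ref{sec:concl} our conclusions.

\section{Observables in the Presence of $2\gamma$-Exchange}
\label{sec:obs}

We consider $p(p_1)+\bar p(p_2)\to e^-(k_1)+e^+(k_2)$ and set
\begin{equation}
s=q^2=(p_1+p_2)^2,\qquad P=\frac{p_1-p_2}{2},\qquad K=\frac{k_1-k_2}{2},\qquad
\tau=\frac{s}{4m_N^2}.
\end{equation}
The c.m.\ angle between the proton and the electron is $\theta$. In the representation of
Ref.~\cite{Guichon}, the part of the amplitude which conserves hadron helicity is
\begin{equation}
T=\frac{e^2}{s}\Big[(G_M+\delta\tilde G_M)\,\bar u\slashed{j}v
+\tau\tilde F_3\,\frac{4K\cdot j}{s}\,\bar u\slashed{P}v\Big].
\label{eq:T}
\end{equation}
Here $\bar u=\bar u(k_1)$, $v=v(k_2)$ and $j^\mu=\bar v(p_2)\gamma^\mu u(p_1)$. For
$s\gg m_N^2$ the current $j$ is $\sqrt{2s}$ times a unit circular polarization vector transverse
to the beam.

The terms of the cross section which contain $G_E$ are suppressed by $1/\tau$~\cite{GKV}. At
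leading power we therefore have $d\sigma=d\sigma_{1\gamma}(1+\delta_{2\gamma})$, with
$d\sigma_{1\gamma}\propto|G_M|^2(1+\cos^2\theta)$ and
\begin{equation}
\delta_{2\gamma}=2\,\Re\,\frac{\delta\tilde G_M+X\sin\theta\;\tau\tilde F_3}{G_M},\qquad
X=\frac{\cos\theta\sin\theta}{1+\cos^2\theta}.
\label{eq:delta}
\end{equation}
We also use the lepton rapidity $Y=\mathrm{artanh}(\cos\theta)$, which satisfies
$\cosh Y=1/\sin\theta$ and $|Y|\ge|X|$.

As in Ref.~\cite{GKV}, $G_M$ is an empirical input, and $\delta\tilde G_M$ and $\tilde F_3$ denote
the hard rescattering amplitudes at leading twist and leading order. Every statement below refers
to this approximation. The DA and $\alpha_s$ are taken at one fixed scale, since a change of scale
by a factor of order one is an effect of higher order.

\section{Calculation of the $2\gamma$-Exchange Contribution for an Arbitrary DA}
\label{sec:calc}

We use the standard twist-three DAs $V,A,T$~\cite{CZ,GKV} and the combination $\varphi=V-A$, whose
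asymptotic form is $120f_Nx_1x_2x_3$. For a proton of positive helicity,
$\langle0|u^iu^jd^k|p\rangle$ is $\varepsilon^{ijk}/24$ times a sum of products of three spinors
$u(p_1)$. With isospin symmetry their coefficients are
\begin{equation}
\begin{aligned}
u_\up u_\dn d_\up:&\quad\varphi(x_1,x_2,x_3),\qquad\qquad
u_\dn u_\up d_\up:\quad\varphi(x_2,x_1,x_3),\\
u_\up u_\up d_\dn:&\quad-\varphi(x_1,x_3,x_2)-\varphi(x_2,x_3,x_1).
\end{aligned}
\label{eq:wf}
\end{equation}
By an arbitrary DA we mean any real $\varphi$ for which $\varphi/(x_1x_2x_3)$ is bounded. No sign
condition is imposed.

\subsection{Hard amplitude}

We keep the mass $m$ of the produced fermion, whose velocity is $\beta$, and write
\begin{equation}
z=\beta\cos\theta=\tanh Y,\qquad \eta=\tfrac12(1+z),\qquad \bar\eta=1-\eta,\qquad \bar x=1-x.
\end{equation}
Then $2k_1\cdot p_2=2k_2\cdot p_1=\eta s$ and $2k_1\cdot p_1=2k_2\cdot p_2=\bar\eta s$.

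The three quark lines have different roles. The \emph{single} line, with momenta $xp_1$ and
$yp_2$, annihilates into a photon of virtuality $xys$. The \emph{spectator} line, with momenta
$rp_1$ and $r'p_2$, annihilates into a gluon of virtuality $rr's$. The \emph{active} line absorbs
this gluon and produces a photon of momentum $q'=\bar xp_1+\bar yp_2$.

Let $j_s$ and $j_a$ be the currents $\bar v(p_2)\gamma^\mu u(p_1)$ of the spectator and active
lines. Since $j_s$ is transverse, the two gluon attachments add up to
\begin{equation}
\bar v(p_2)\Big[\gamma^\nu\frac{\bar x\slashed{p}_1+r'\slashed{p}_2}{\bar xr's}\slashed{j}_s
-\slashed{j}_s\frac{r\slashed{p}_1+\bar y\slashed{p}_2}{r\bar ys}\gamma^\nu\Big]u(p_1)
=-\frac{2j_s\cdot j_a}{s\bar x\bar y}\,w^\nu,\qquad w=\bar xp_1-\bar yp_2 .
\label{eq:pair}
\end{equation}
The product $j_s\cdot j_a$ vanishes for equal helicities. For opposite helicities, with phases
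fixed by crossing from the space-like region, it equals
$\frac12\mathrm{tr}[(-\slashed{p}_2)\gamma^\mu\slashed{p}_1\gamma_\mu]=2s$. The single quark thus
carries the helicity of the proton, and its current is $j$.

The two orderings on the lepton line give
\begin{gather}
L=-\frac1s\,\bar u\Big[\slashed{j}\,\frac{\slashed{q}'-\slashed{k}_2+m}{D_1}\,\slashed{w}
+\slashed{w}\,\frac{\slashed{k}_1-\slashed{q}'+m}{D_2}\,\slashed{j}\Big]v,\\
D_1=\bar\eta\,x\bar y+\eta\,\bar xy,\qquad D_2=\eta\,x\bar y+\bar\eta\,\bar xy .\nonumber
\end{gather}
The matrix $\Sigma=[\slashed{p}_1,\slashed{p}_2]/s$ commutes with $\slashed{j}$, and
$\slashed{q}'\slashed{w}=-\slashed{w}\slashed{q}'=-s\bar x\bar y\Sigma$. The Dirac equation then
yields
\begin{align}
L&=\bar u\slashed{j}\Big[\frac{\bar x\bar y\Sigma+\eta\bar x-\bar\eta\bar y}{D_1}
+\frac{\bar x\bar y\Sigma+\eta\bar y-\bar\eta\bar x}{D_2}\Big]v
=2K_G\,\bar u\slashed{j}v+2K_F\,\bar u\slashed{j}(\Sigma+z)v,\label{eq:L}\\
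K_G&=\frac{z\,x\bar xy\bar y}{D_1D_2},\qquad
K_F=\frac{\bar x\bar y}{2}\Big(\frac1{D_1}+\frac1{D_2}\Big).\label{eq:K}
\end{align}
The second form follows on inserting $\bar x=\bar xy+\bar x\bar y$ and
$\bar y=x\bar y+\bar x\bar y$.

In the c.m.\ frame let $\mathbf n$ be the proton direction, $k_1=(E,\mathbf k)$, and
$\mathbf S=\xi^\dagger\boldsymbol\sigma\chi$, where $\xi,\chi$ are the two-component spinors of
the pair. In the Dirac representation
\begin{equation}
\bar u\boldsymbol\gamma v=2E\,\mathbf S-\frac{2\mathbf k\,(\mathbf k\cdot\mathbf S)}{E+m},\qquad
\bar u\slashed{j}\Sigma v=2(\mathbf S\cdot\mathbf j)(\mathbf k\cdot\mathbf n)
-2(\mathbf S\cdot\mathbf n)(\mathbf k\cdot\mathbf j).
\label{eq:spinors}
\end{equation}
Hence $\bar u\slashed{j}(\Sigma+z)v=-(4K\cdot j/s)\,\bar u\slashed{P}v$, and the amplitude has the
form~(\ref{eq:T}) for every $m$.

\subsection{Flavor structure}

The boson propagators and Eq.~(\ref{eq:pair}) supply the factor $1/(x\bar x^2r\;y\bar y^2r')$. The
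DA therefore enters only through the bounded functions
\begin{equation}
a_\up(x)=\frac1{x\bar x^2}\int_0^{\bar x}\frac{dr}{r}\,\varphi(x,\bar x-r,r),\qquad
a_\dn(x)=\frac1{x\bar x^2}\int_0^{\bar x}\frac{dr}{r}\,\varphi(x,r,\bar x-r),
\label{eq:ab}
\end{equation}
and $b_\up,b_\dn$, which are defined in the same way with the first and third arguments of
$\varphi$ exchanged. Each flavor assignment of the three roles is counted once, because the
exchange of the two $u$ quarks is already contained in the matrix element. By Eq.~(\ref{eq:wf})
the assignments (single, active, spectator) have, up to a sign, the amplitudes
\begin{equation}
\begin{array}{cccccc}
u_\up u_\dn d_\up\quad&u_\up u_\up d_\dn\quad&d_\up u_\dn u_\up\quad&u_\up d_\dn u_\up\quad
&u_\up d_\up u_\dn\quad&d_\up u_\up u_\dn\\
a_\up&a_\dn+b_\dn&b_\up&a_\up+b_\up&a_\dn&b_\dn
\end{array}
\end{equation}
Write $[h]=h(x)h(y)$. Let $U$ be the sum of $[h]$ over the first two entries and $W$ the sum over
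the other four. We introduce
\begin{equation}
H_1=\tfrac32[a_\up]+\tfrac32[a_\dn+b_\dn],\qquad
H_0=\tfrac12[a_\up+2b_\up]+\tfrac12[a_\dn-b_\dn].
\label{eq:H01}
\end{equation}
The index is the isospin of the two quarks which couple to the photons. Expanding the squares
gives $U=\frac23H_1$ and $W=\frac13H_1+H_0$.

The charge-weighted sums are $H_p=\frac49U-\frac29W$ for the proton and $H_n=\frac19U-\frac29W$
for the neutron. We shall also need the flavor-blind sum $H_s=U+W$. Thus
\begin{equation}
H_p=\tfrac29(H_1-H_0),\qquad H_n=-\tfrac29H_0,\qquad H_s=H_1+H_0 .
\label{eq:H}
\end{equation}
For each label $i\in\{0,1,p,n,s\}$ we define
\begin{equation}
\cG_i(Y)=\int_0^1\!dx\,dy\,H_iK_G,\qquad \cF_i(Y)=\int_0^1\!dx\,dy\,H_iK_F .
\end{equation}

The color sum is $6/24^2=1/96$ times the eigenvalue $-2/3$ of $t^A\otimes t^A$. With the factor
$-4$ from Eq.~(\ref{eq:pair}), the Feynman rules give
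$\mathcal M_{2\gamma}=(e^4g^2/36s^3)\int dx\,dy\,H_pL$. The Born amplitude in the same convention
is $-(e^2/s)G_M\,\bar u\slashed{j}v$, so $T=-\mathcal M$ and
\begin{equation}
\delta\tilde G_M=-\alpha\,\kappa(s)\,\cG_p,\qquad
\tau\tilde F_3=\alpha\,\kappa(s)\,\cF_p,\qquad \kappa(s)=\frac{8\pi^2\alpha_s}{9s^2}.
\label{eq:amp}
\end{equation}
For the neutron one replaces the label $p$ by $n$.

For $m=0$ the kernels, signs and flavor structure agree with Refs.~\cite{BK,KV,GKV}. However, the
amplitudes of Ref.~\cite{KV} and the closed expressions of Ref.~\cite{GKV} are twice as large as
Eq.~(\ref{eq:amp}).\footnote{The integral representation of $\tilde F_3$ printed in
Ref.~\cite{GKV} agrees with the closed expression given there if its left-hand side is read as
$\tau\tilde F_3$.} Reference~\cite{BK} leaves the normalization of the wave function open. If it
is fixed by requiring their Eq.~(11) to give the asymptotic neutron FF,
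$Q^4G_M^n=\frac{100}{3}(4\pi\alpha_s)^2f_N^2$~\cite{CZ}, their Eq.~(14) agrees with
Eq.~(\ref{eq:amp}). A second check is given in Section~\ref{sec:res}. The constant in $\kappa$
cancels in our main bound.

\subsection{Spectral representation}

Let $\rho=\frac12\ln(x/\bar x)$, $\rho'=\frac12\ln(y/\bar y)$ and $\Delta=\rho-\rho'$. Then
$D_{1,2}=\sqrt{x\bar xy\bar y}\,\cosh(\Delta\mp Y)/\cosh Y$, and the kernels become convolutions:
\begin{equation}
K_G=\frac{\sinh2Y}{\cosh2\Delta+\cosh2Y}=\frac12\int_{-Y}^{Y}\frac{dY'}{\cosh^2(\Delta+Y')},\qquad
K_F=\frac{\cosh Y}{2}\sum_\pm\frac{e^{-\rho-\rho'}}{\cosh(\Delta\pm Y)} .
\label{eq:conv}
\end{equation}
In particular
\begin{equation}
|K_G|\le|z|,\qquad 0<K_F\le e^{-\rho-\rho'}\cosh Y .
\label{eq:Kbound}
\end{equation}
All integrals therefore converge absolutely, and they are continuous in the norm
$\|h\|=\int_0^1dx\,|h|\,(1+e^{-\rho})$.

We insert the standard Fourier integrals
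\begin{equation}
\frac1{\cosh\Delta}=\int_{-\infty}^\infty d\nu\,\frac{e^{2i\nu\Delta}}{\cosh\pi\nu},\qquad
\frac1{\cosh^2\Delta}=\int_{-\infty}^\infty d\nu\,\frac{2\nu\,e^{2i\nu\Delta}}{\sinh\pi\nu},
\end{equation}
and introduce the Mellin transform $\hat h(\sigma)=\int_0^1dx\,h(x)(\bar x/x)^\sigma$. A term
$[h]$ then contributes
\begin{equation}
\cG=\int_{-\infty}^\infty d\nu\,\frac{\sin2\nu Y}{\sinh\pi\nu}\,|\hat h(i\nu)|^2,\qquad
\cF=\cosh Y\int_{-\infty}^\infty d\nu\,\frac{\cos2\nu Y}{\cosh\pi\nu}\,
|\hat h(\tfrac12+i\nu)|^2 .
\label{eq:spec}
\end{equation}

This also gives the amplitudes at every order of the conformal expansion. If
$\varphi/(x_1x_2x_3)$ is a polynomial, so are the functions~(\ref{eq:ab}). For $h=\sum_nh_nx^n$
the beta integral gives
\begin{equation}
\hat h(\sigma)=\frac{\pi\sigma}{\sin\pi\sigma}\,\Pi(\sigma),\qquad
\Pi(\sigma)=\sum_nh_n\frac{(1-\sigma)(2-\sigma)\cdots(n-\sigma)}{(n+1)!}.
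\end{equation}
Even polynomials in $i\nu$ can be taken out of the integrals as polynomials in
$\partial=\frac12\,d/dY$. The remaining third powers of $1/\cosh\pi\nu$ and $1/\sinh\pi\nu$ are
reduced by partial integration, using $2\,\mathrm{sech}^3=\mathrm{sech}-\mathrm{sech}''$ and
$2\,\mathrm{csch}^3=\mathrm{csch}''-\mathrm{csch}$. The result is
\begin{equation}
\begin{aligned}
\cG&=2\,\Pi(\partial)\,\Pi(-\partial)\,\partial^2\Big[\Big(Y^2+\frac{\pi^2}{4}\Big)\tanh Y\Big],\\
\cF&=2\cosh Y\;\Pi(\tfrac12+\partial)\,\Pi(\tfrac12-\partial)\,(\tfrac14-\partial^2)
\Big[\frac{Y^2+\pi^2/4}{\cosh Y}\Big].
\end{aligned}
\label{eq:closed}
\end{equation}
Linear $h$ is the case treated in Ref.~\cite{GKV}. For $h=1$ one has $\cF(0)=\pi^2/4-1$ and
$\cG'(0)=3-\pi^2/4$.

\section{Relation to $P$-Wave Quarkonium Decays and Optimal Bounds}
\label{sec:bound}

Two numbers will control the whole angular distribution:
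\begin{equation}
F=\cF_s(0),\qquad G=\cG_s'(0).
\end{equation}
By Eqs.~(\ref{eq:H01}) and (\ref{eq:spec}), both are nonnegative for every DA.

\subsection{Sum rules}

Replace the leptons by a color-singlet heavy quark pair with $C=+1$, and consider all tree diagrams
of order $\alpha_s^3$. Those with one gluon on the heavy line vanish by color. The baryon matrix
element of $t^A\otimes t^B\otimes t^C$ is totally symmetric. This removes the diagrams with a
three-gluon vertex. It also removes those with three gluons on the heavy line, since the color
structure $d^{ABC}$ has $C=-1$.

The remaining diagrams are those of Section~\ref{sec:calc}, with gluons in place of the photons.
The heavy line gives $\delta^{AB}/(2\sqrt3)$, and each $t^A\otimes t^A$ acts on the baryon as
$-2/3$ in either order. Hence $\alpha^2H_p$ is replaced by $-\alpha_s^2H_s/(3\sqrt3)$.

Near threshold, $s=M^2=4m^2$ and $z=\mathbf k\cdot\mathbf n/m$. To first order in $\mathbf k$,
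Eqs.~(\ref{eq:T}), (\ref{eq:spinors}) and (\ref{eq:amp}) give
\begin{equation}
T_{Q\bar Q}=-\frac{8\pi\alpha_s^2\,\kappa(M^2)}{3\sqrt3\,M^2}
\Big[F\,(\mathbf S\cdot\mathbf n)(\mathbf k\cdot\mathbf j)
+G\,(\mathbf S\cdot\mathbf j)(\mathbf k\cdot\mathbf n)\Big].
\end{equation}
The projection on a ${}^3P_J$ state with radial wave function $R$ is, up to a phase,
\begin{equation}
S^ak^b\ \to\ \sqrt{\frac2M}\;\sqrt2\;\sqrt{\frac3{4\pi}}\;R'(0)\,\mathcal E^{ab}.
\end{equation}
The polarization tensor $\mathcal E$ has unit norm. It is symmetric and traceless for $J=2$ and
antisymmetric for $J=1$. The contraction of the bracket with the tensor of matching helicity has
modulus $M|F\pm G|$, with the upper sign for $J=2$. Two $p\bar p$ helicity states contribute, each
with the phase space factor $1/(16\pi M)$, so
\begin{equation}
\Gamma(\chi_J\to p\bar p)=\frac{8\,\alpha_s^4\,\kappa^2(M^2)}{9(2J+1)}\,
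\frac{|R'(0)|^2}{M^4}\,(F\pm G)^2 .
\end{equation}
We divide by the known width $\Gamma(\chi_2\to gg)=\frac{128}{5}\alpha_s^2|R'(0)|^2/M^4$~\cite{BGK}.
With $B_J=\Gamma(\chi_J\to p\bar p)/\Gamma(\chi_2\to gg)$ this gives
\begin{equation}
\kappa(M^2)\,(F+G)=\frac{12}{\alpha_s}\sqrt{B_2},\qquad
\kappa(M^2)\,|F-G|=\frac{12}{\alpha_s}\sqrt{\frac{3B_1}{5}} .
\label{eq:B}
\end{equation}
The two widths thus determine $F$ and $G$ up to their interchange.

Equation~(\ref{eq:H}) implies $H_p-2H_n=\frac29H_s$. At $\theta=90^\circ$ we obtain, for every DA,
the sum rules
\begin{equation}
\tau\big(\tilde F_3^p-2\tilde F_3^n\big)=\tfrac29\,\alpha\kappa F,\qquad
\frac{d}{d\cos\theta}\big(\delta\tilde G_M^p-2\,\delta\tilde G_M^n\big)=-\tfrac29\,\alpha\kappa G .
\label{eq:sum}
\end{equation}
Positivity has two further consequences. Since $H_n=-\frac29H_0$, the neutron amplitudes at
$90^\circ$ have fixed signs: $\tilde F_3^n\le0$ and $d\,\delta\tilde G_M^n/d\cos\theta\ge0$. Since
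$|F-G|\le F+G$, the color-singlet widths obey
\begin{equation}
\Gamma(\chi_1\to p\bar p)\le\tfrac53\,\Gamma(\chi_2\to p\bar p).
\label{eq:53}
\end{equation}

\subsection{Bounds at all angles}

We use $|\sin2\nu Y|\le2|\nu Y|$ and $|\cos2\nu Y|\le1$ in Eq.~(\ref{eq:spec}). For $I=0,1$ this
gives $|\cG_I(Y)|\le|Y|\,\cG_I'(0)$ and $|\cF_I(Y)|\le\cF_I(0)\cosh Y$. The proton amplitudes
contain the difference of the two isospin terms, while $F$ and $G$ contain their sum. Therefore
\begin{equation}
|\delta\tilde G_M|\le\tfrac29\,\alpha\kappa\,G\,|Y|,\qquad
|\tau\tilde F_3|\le\tfrac29\,\alpha\kappa\,\frac{F}{\sin\theta}.
\label{eq:ampbound}
\end{equation}
The same inequalities hold for the neutron. Equation~(\ref{eq:delta}) now gives
\begin{equation}
|\delta_{2\gamma}|\le\frac{4\alpha\kappa}{9|G_M|}\big(G\,|Y|+F\,|X|\big).
\label{eq:FG}
\end{equation}
The bracket equals $\frac12(G+F)(|Y|+|X|)+\frac12(G-F)(|Y|-|X|)$, and $|Y|\ge|X|$. We can
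therefore eliminate the DA by means of Eq.~(\ref{eq:B}):
\begin{equation}
\boxed{\;|\delta_{2\gamma}|\le\frac{8\alpha}{3\alpha_s}\,\frac{M^4}{q^4|G_M|}
\left[\sqrt{B_2}\,\big(|Y|+|X|\big)+\sqrt{\frac{3B_1}{5}}\,\big(|Y|-|X|\big)\right].\;}
\label{eq:main}
\end{equation}
Averaging Eq.~(\ref{eq:FG}) over $0<\cos\theta<1$ with the weight $1+\cos^2\theta$ bounds the
forward-backward asymmetry:
\begin{equation}
|A_{FB}|\le\frac{4\alpha\kappa}{9|G_M|}\Big[\Big(\ln2+\frac18\Big)G+\frac F4\Big].
\end{equation}

\subsection{Optimality}

We prove the following statement, which also shows how much can be learned from DA moments.

\emph{Fix a DA $\varphi^{(0)}$, an integer $N$, numbers $f,g\ge0$ and signs
$\epsilon_F,\epsilon_G$. There is a sequence of smooth perturbations of $\varphi^{(0)}$, vanishing
near the end points and leaving all moments of degree at most $N$ unchanged, along which
$F\to F^{(0)}+f$, $G\to G^{(0)}+g$ and, at every angle,}
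\begin{equation}
\cF_p\to\cF_p^{(0)}+\tfrac29\,\epsilon_F\,f\cosh Y,\qquad
\cG_p\to\cG_p^{(0)}+\tfrac29\,\epsilon_G\,g\,Y .
\label{eq:opt}
\end{equation}

We first construct a perturbation of nearly definite isospin. The functions
$1/t,\,1/\bar t,\,1,\,t,\dots,t^N$ are linearly independent. Hence there is a smooth $\omega$ with
compact support in $(0,1)$ such that $\int dt\,\omega/t=1$, while its integrals against all the
other functions vanish. For smooth $h$ with compact support in $(0,1)$ put
\begin{equation}
\psi(x_1,x_2,x_3)=x_1\bar x_1^2\,h(x_1)\,\omega(x_2/\bar x_1).
\end{equation}
All moments of $\psi$ of degree at most $N$ vanish. By Eq.~(\ref{eq:ab}) it has $a_\dn=h$ and
$a_\up=0$.

On the support of $\psi$ we have $x_2,x_3\ge c\,\bar x_1$ and $\bar x_3\ge c$, where $c>0$ depends
only on $\omega$. Using $dx_1dx_2=\bar x_1dx_1dt$ we find
\begin{equation}
\|b_\up\|+\|b_\dn\|\le\int dx_1dx_2\,\frac{|\psi|}{x_3\bar x_3^2}
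\Big(\frac1{x_1}+\frac1{x_2}\Big)\Big(1+\sqrt{\frac{\bar x_3}{x_3}}\Big)
\le C_\omega\int_0^1dx\,\sqrt{\bar x}\,|h(x)| .
\label{eq:err}
\end{equation}
Up to errors of this size, $\psi(x_1,x_2,x_3)\pm\psi(x_3,x_2,x_1)$ has $a_\dn=h$, $b_\dn=\pm h$
and $a_\up=b_\up=0$. By Eq.~(\ref{eq:H01}), the upper sign gives $H_1=6[h]$, $H_0=0$. The lower
sign gives $H_1=0$, $H_0=2[h]$.

Next we choose $h$. Let $\gamma$ be a smooth real function of compact support with
$\int\gamma^2=1$, and set $\gamma_\ell(\rho)=\ell^{-1/2}\gamma(\rho/\ell)$. Define two packets by
\begin{equation}
h_G\,dx=\gamma_\ell(\rho-\rho_0)\,d\rho,\qquad
h_F\,dx=e^\rho\,\gamma_\ell(\rho+\rho_0)\,d\rho .
\end{equation}
Let $\rho_0\to\infty$ at fixed $\ell$. Both norms stay bounded, whereas $\int dx\,e^{-\rho}|h_G|$
and $\int dx\,|h_F|$ are $O(e^{-\rho_0})$. Since $\sqrt{\bar x}\le\min(1,e^{-\rho})$, the
errors~(\ref{eq:err}) tend to zero. By Eq.~(\ref{eq:Kbound}), $h_G$ drops out of $\cF$ and $F$,
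and $h_F$ drops out of $\cG$ and $G$. The remaining interference with $\varphi^{(0)}$ vanishes by
dominated convergence, because the convolution kernels in Eq.~(\ref{eq:conv}) tend to zero as
$|\Delta|\to\infty$.

Only the square of each packet survives. It has the form
$\int d\Delta\,k(\Delta)\,C(\Delta/\ell)$. Here $k$ is $K_G$ or $e^{\rho+\rho'}K_F$, and $C$ is
the autocorrelation of $\gamma$, with $|C|\le C(0)=1$. For $\ell\to\infty$ it tends to
$\int d\Delta\,k$, so that
\begin{equation}
\cG\to2Y,\quad\cG'(0)\to2\quad\text{for }[h_G],\qquad\qquad
\cF\to\pi\cosh Y\quad\text{for }[h_F].
\end{equation}
We multiply the packets by constants to obtain the increments $g$ and $f$, and choose their
isospins according to $\epsilon_G$ and $\epsilon_F$. All limits are uniform for bounded $Y$, so a
diagonal sequence in $\ell$ and $\rho_0$ proves Eq.~(\ref{eq:opt}).

Taking $\varphi^{(0)}$ arbitrarily small shows that both inequalities~(\ref{eq:ampbound}) are
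approached at the same time, with independent signs and at all angles. For real $G_M$, the choice
$\epsilon_F=-\epsilon_G$ and $g\ge f$ does the same for Eq.~(\ref{eq:main}). Its right-hand side
thus cannot be lowered for any $B_1,B_2$ allowed by Eq.~(\ref{eq:53}). Taking $f$ and $g$ large
shows that no finite set of DA moments bounds $\delta_{2\gamma}$.

\subsection{Nonnegative DAs}

A pointwise condition on the DA does give a bound. Suppose that
\begin{equation}
0\le\varphi\le120\,f_{\max}\,x_1x_2x_3 .
\label{eq:class}
\end{equation}
Then $a_{\up,\dn}$ and $b_{\up,\dn}$ lie between $0$ and $60f_{\max}$. Denoting the argument $y$
by a prime, we have
\begin{equation}
9H_p=\big(2aa'-2ab'-2ba'-4bb'\big)_\up+\big(2aa'+4ab'+4ba'+2bb'\big)_\dn .
\end{equation}
This expression is linear in each variable and takes its extrema at the corners. Hence
$-6\le9H_p/(60f_{\max})^2\le14$.

The correction is odd in $\cos\theta$, so we may take $\cos\theta>0$. Both kernels are then
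positive. Equations~(\ref{eq:Kbound}) and (\ref{eq:spec}) with $h=1$, together with
$X\le\frac12$, give
\begin{equation}
\int dx\,dy\,K_G\le\cos\theta,\qquad
X\sin\theta\int dx\,dy\,K_F\le\Big(\frac{\pi^2}{4}-1\Big)X\le0.734\,\sin\theta ,
\end{equation}
where the last step uses $\cos\theta/(1+\cos^2\theta)\le\frac12$. It follows that
$9|\cG_p-X\sin\theta\,\cF_p|/(60f_{\max})^2$ is at most the larger of
$14\cos\theta+4.41\sin\theta$ and $6\cos\theta+10.3\sin\theta$. Both are below $14.7$. At all
angles, therefore,
\begin{equation}
|\delta_{2\gamma}|\le14.7\;\frac{2\alpha\kappa}{9|G_M|}\,(60f_{\max})^2 .
\label{eq:sup}
\end{equation}

\section{Results and Discussion}
\label{sec:res}

The numbers in this section follow by substitution in the closed formulas. We take $\alpha_s=0.3$
and $q^4|G_M|=2.3$~GeV$^4$, which is representative of the data near 12~GeV$^2$~\cite{E835}. At
other $q^2$ all values of $\delta_{2\gamma}$ scale as $1/(q^4|G_M|)$.

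\begin{table}[ht]
\begin{tabular}{|l|c|c|c|c|}
\hline
DA & $\;10^{-4}F/f_N^2\;$ & $\;10^{-4}G/f_N^2\;$ & $\;9\cF_p(0)/2F\;$ & $\;9\cG_p'(0)/2G\;$\\
\hline
asymptotic & 6.34 & 2.30 & 0.25 & 0.25\\
lattice~\cite{RQCD} & 6.22 & 2.76 & 0.37 & 0.48\\
COZ~\cite{COZ} & 35.5 & 24.5 & 0.54 & 0.54\\
heterotic~\cite{SB} & 62.3 & 41.8 & 0.53 & 0.27\\
\hline
\end{tabular}
\caption{The constants $F$ and $G$ from Eq.~(\ref{eq:closed}), and the fractions of the
bounds~(\ref{eq:ampbound}) reached near $90^\circ$. Each DA is taken at its own reference scale.
The last two models include their second-order polynomials.}
\label{tab}
\end{table}

Table~\ref{tab} shows that familiar DAs reach between a quarter and about a half of the amplitude
bounds. It also tests our normalization. In the literature on charmonium decays one writes
$B_2=\frac{16}{729}(\pi\alpha_s)^4(f_N/M^2)^4M_2^2$~\cite{chi,SB}. Equation~(\ref{eq:B}) has this
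form, with decay amplitudes $M_{2,1}=(F\pm G)/2f_N^2$. For the heterotic DA we obtain
$M_2=5.21\times10^5$ and $M_1=1.03\times10^5$. The numerical integration of Ref.~\cite{SB} gave
$5.15\times10^5$ and $1.00\times10^5$. The normalization of Refs.~\cite{KV,GKV} would double our
values.

The lattice DA~\cite{RQCD} at $\mu=2$~GeV, truncated after the first moments, has the central value
\begin{equation}
\varphi=120\,x_1x_2x_3\,(7.917\,x_1+1.638\,x_2+0.315\,x_3)\times10^{-3}~\mathrm{GeV}^2,
\end{equation}
with $f_N=3.29\times10^{-3}$~GeV$^2$. After the flavor sum, the products $\Pi\,\Pi$ in
Eq.~(\ref{eq:closed}) become $(0.0605+0.0017\,\partial^2)$~GeV$^4$ for $\cG_p$ and
$(0.0374+0.0017\,\partial^2)$~GeV$^4$ for $\cF_p$. The two amplitudes largely cancel in the cross
section at central angles. For real positive $G_M$ we find $\delta_{2\gamma}=-0.03\%$ at
$\cos\theta=0.8$ and $-0.05\%$ at $\cos\theta=0.9$. The limit for $\cos\theta\to1$ is $-0.10\%$.

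The truncation can be removed with Eq.~(\ref{eq:sup}), which reads
\begin{equation}
|\delta_{2\gamma}|<1\%\times\Big(\frac{f_{\max}}{0.01~\mathrm{GeV}^2}\Big)^2 .
\end{equation}
The conclusion of Ref.~\cite{GKV} therefore holds, at all angles, for every nonnegative DA which
does not exceed three times the asymptotic DA with the lattice value of $f_N$.

Without any assumption on the shape, Eq.~(\ref{eq:main}) applies. The charmonium value
$M^2\simeq12.5$~GeV$^2$ is close to the geometric center of the range 5--30~GeV$^2$. The measured
$p\bar p$ widths of $\chi_{c1}$ and $\chi_{c2}$ are about 64~eV and 144~eV, and the hadronic width
of $\chi_{c2}$ is about 1.58~MeV~\cite{PDG}. They correspond to $B_1\simeq4.1\times10^{-5}$ and
$B_2\simeq9.1\times10^{-5}$, in accordance with Eq.~(\ref{eq:53}). Every DA whose color-singlet
ratios do not exceed these values satisfies
\begin{equation}
|\delta_{2\gamma}|\lesssim6.4\%\,|Y|+2.0\%\,|X| .
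\label{eq:num}
\end{equation}
The right-hand side is 4.2\% at $\cos\theta=0.5$ and 7.6\% at $\cos\theta=0.8$.

These widths correspond to $F+G\simeq23$~GeV$^4$, whereas the truncated lattice DA gives
$0.97$~GeV$^4$. By Eq.~(\ref{eq:opt}), there are DAs with exactly the lattice moments which
reproduce both widths and reach more than 90\% of the bound~(\ref{eq:num}). They have pronounced
structure near the end points, and we do not propose them as realistic models. They show that a
correction below 1\% cannot be deduced from these data without an assumption such as
Eq.~(\ref{eq:class}).

Two limitations should be kept in mind. First, physical $\chi_{cJ}$ decays also receive color-octet
contributions~\cite{Wong} and sizable higher-order corrections. Equation~(\ref{eq:main}) is an
exact statement about the leading-order color-singlet widths, while Eq.~(\ref{eq:num}) assumes that
these do not exceed the measured ones. Second, our bounds concern the hard rescattering mechanism.
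They do not cover soft-photon and soft spectator contributions~\cite{KVscet} or power corrections,
and the mechanism itself requires $\theta$ to stay away from $0^\circ$ and $180^\circ$.

\section{Conclusions}
\label{sec:concl}

We have calculated the hard $2\gamma$-exchange amplitudes for $p\bar p\to e^+e^-$ for an arbitrary
leading-twist DA. They are bounded at all angles by two positive constants, which also determine
the color-singlet decays $\chi_{1,2}\to p\bar p$, and this bound cannot be improved. The same
constants fix a combination of the proton and neutron amplitudes at $90^\circ$. The earlier 1\%
estimate does not follow from any finite number of DA moments, but it holds for a whole class of
nonnegative DAs. With the corrected normalization and the truncated lattice DA, the effect is about
0.1\% or less. An asymmetry of several percent at large $q^2$, remaining after the standard
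radiative corrections, would thus require either a DA outside this class or contributions beyond
leading-order hard rescattering.

\end{document}
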